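\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CO}{\mathbb{C}}
\newcommand{\RE}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\lat}{\mathcal{L}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\bb}{Bia\l ynicki-Birula}
\newcommand{\cone}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Equivariant Holomorphic Morse Inequalities:\\ Non-Filterable Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

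\begin{quote}
{\small {\bf Abstract.}
We prove the strong equivariant holomorphic Morse inequalities in degrees at most $k$ for a holomorphic torus action on a compact complex manifold whose \bb\ decomposition becomes filterable after an analytic subset of codimension at least $k+2$ is removed. For smooth complete varieties we show that this hypothesis is also necessary, in every degree, if products with projective spaces are admitted. In dimension at most four we determine exactly when the inequalities hold for all vector bundles on the variety itself. We construct a fourfold with a cycle of orbits on which all the inequalities hold, and a toric threefold on which the weak inequalities fail for a line bundle.}
\end{quote}

\section{Introduction}

Witten's holomorphic Morse inequalities \cite{W} bound the cohomology of an equivariant vector bundle by data at the fixed points. On compact K\"ahler manifolds they were established in \cite{MW,Wu2} for isolated fixed points, and by Wu and Zhang \cite{WZ} for an arbitrary fixed-point set. Wu \cite{Wu} then replaced the K\"ahler condition by the assumption that the \bb\ decomposition is filterable. This means that every orbit has limits and that no chain of orbits leads from a fixed component back to itself \cite{CS}; see also \cite{GL}. Other extensions, to symplectic quotients \cite{Br} and to singular spaces \cite{Ja}, keep a K\"ahler hypothesis. Some assumption is needed, since the strong inequalities fail on a non-filterable toric threefold of Jurkiewicz \cite{J}, as shown in \cite[Section 4]{Wu2}. There it was suggested that the weak inequalities might still hold on every complex manifold. The aim of this paper is to find what the inequalities actually require.

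It turns out that filterability is more than is needed. The inequality in degree $k$ holds as soon as the decomposition is filterable outside an analytic subset of codimension at least $k+2$. By Serre duality, the inequalities in high degrees are governed in the same way by the opposite decomposition. Hence all of them hold if each of the two decompositions is filterable up to about the middle codimension. As in the work of Kempf \cite{Ke}, Wu \cite{Wu} and Teleman \cite{Te}, the proof uses local cohomology along the cells. The additional ingredient is Scheja's extension theorem \cite{Sch}, which shows that cohomology in low degrees does not see how the cells meet in high codimension.

The main work is to prove the converse. On a smooth complete variety $M$, we turn a cycle of cells meeting in codimension at most $k+1$ into a vector bundle on some $M\times\PP^l$ that violates the weak inequality in degree $k$. For $k=1$ the bundle can be found on $M$ itself. This gives a necessary and sufficient condition for the inequalities in dimension at most four. Two examples complete the picture. The first is a fourfold that satisfies our condition and is not filterable, so that our theorem is strictly stronger than those of \cite{WZ,Wu}. The second shows that the suggestion in \cite{Wu2} about the weak inequalities is false, even for a line bundle and isolated fixed points.

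In what follows, $T$ is a compact torus, $T^\CO$ is its complexification, $\gt=\sqrt{-1}\,\mathrm{Lie}(T)$, and $\lat\subset\gt$, $\lat^*\subset\gt^*$ are the integral and weight lattices. Vector bundles are holomorphic and equivariant, and are identified with their sheaves of sections. Varieties are irreducible, separated and defined over $\CO$. The torus acts trivially on every factor $\PP^l$.

\section{Main Results}

In this section we recall the inequalities, introduce the condition on the action, and state the results. We then use Serre duality to reduce them to the statements proved in Sections 3 and 4.

\subsection{The inequalities and filterability in codimension $c$}

Let $T$ act holomorphically on a connected compact complex manifold $M$ of dimension $n$, with non-empty fixed-point set. The action extends to $T^\CO$, on $M$ and on every vector bundle. Let $F_1,\dots,F_m$ be the components of the fixed-point set and $N_r$ their holomorphic normal bundles. The hyperplanes annihilated by the weights of the $N_r$ divide $\gt$ into {\em action chambers}. Given a chamber $C$, write $N_r=N_r^C\oplus N_r^{-C}$, where the weights of $N^{\pm C}_r$ are positive on $\pm C$. Let $\nu_r$ be the rank of $N_r^{-C}$ and, following \cite{WZ}, put
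\[
K_r=K^C(N_r)=S((N_r^C)^*)\otimes S(N_r^{-C})\otimes\det N_r^{-C}.
\]
Each weight occurs in $K_r$ with finite rank. For a vector bundle $E$ on $M$ we have the formal characters
\begin{gather*}
h_k(E)=\ch H^k(M,E),\qquad
\mu^C_k(E)=\sum_{r=1}^m\ch H^{k-\nu_r}(F_r,K_r\otimes E|_{F_r}),\\
q^C_k(E)=\sum_{j\le k}(-1)^{k-j}\big(\mu^C_j(E)-h_j(E)\big).
\end{gather*}
The fixed-point formula \cite{AS} holds on any compact complex manifold, and says that $q^C_n(E)=0$ (cf.\ \cite[Remark 2.3]{WZ}). Therefore
\begin{equation}\label{morse}
\sum_{k=0}^n t^k\mu^C_k(E)=\sum_{k=0}^n t^kh_k(E)+(1+t)Q^C(t),\qquad Q^C(t)=\sum_{k=0}^{n-1}t^kq^C_k(E).
\end{equation}
The {\em strong inequality in degree $k$} is $q_k^C(E)\ge0$, and the {\em weak inequality in degree $k$} is $h_k(E)\le\mu_k^C(E)$. Both are understood weight by weight. The strong inequalities in degrees $k-1$ and $k$ imply the weak one in degree $k$. The main theorem of \cite{WZ} states that $Q^C(t)\ge0$ when $M$ is K\"ahler.

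Choose $v\in C\cap\lat$ and let $u\in\CO^*$ act through $v$. The {\em $v$-weight} of a vector of weight $\eta$ is $\langle\eta,v\rangle$. The {\em cell} of $F_r$ is
\[
S_r=\{x\in M\mid \lim_{u\to0}u\cdot x\text{ exists and lies in }F_r\}.
\]
It depends only on $C$ and is $T^\CO$-invariant. It is a complex manifold, injectively immersed in $M$ with codimension $\nu_r$ (see subsection 3.1).

\begin{defn}\label{FILT}
The chamber $C$ is {\em filterable in codimension $c$} if there are a closed invariant analytic subset $B\subset M$ of codimension greater than $c$, possibly empty, and a numbering of the $F_r$, with the following properties. The sets
\[
U_r=(S_1\cup\dots\cup S_r)\setminus B
\]
are open, $U_m=M\setminus B$, and the inclusion of $S_r\setminus B$ in $U_r$ is a closed embedding for each $r$.
\end{defn}

For $c=n$ the set $B$ is empty, and this is the filterability assumed in \cite{Wu}. Our first result is the following.

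\begin{thm}\label{MAIN}
Let $E$ be any vector bundle on the compact complex manifold $M$.
\begin{enumerate}
\item If $C$ is filterable in codimension $c$, then $q_k^C(E)\ge0$ for all $k<c$.
\item If $-C$ is filterable in codimension $c'$, then $q_k^C(E)\ge0$ for all $k\ge n-c'$.
\end{enumerate}
In particular, if both hypotheses hold and $c+c'\ge n$, then $Q^C(t)\ge0$ in {\rm(\ref{morse})}.
\end{thm}

\begin{rmk}
1. The case $c=n$ of part 1 gives the inequalities of \cite{Wu} on compact manifolds, and hence those of \cite{WZ}.\\
2. The orbits in $B$ need not have limits. For instance, let the circle act on the Hopf manifold $(\CO^n\setminus\{0\})/(z\sim2z)$ by rotating the first $d$ coordinates, where $1\le d\le n-2$. The complement of the only cell is $B=\{z_{d+1}=\dots=z_n=0\}$, on which the $\CO^*$-orbits are elliptic curves. The strong inequalities hold in degrees $k\le n-d-2$.
\end{rmk}

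\subsection{Necessity of the condition}

For algebraic actions the hypothesis in part 1 of Theorem~\ref{MAIN} is the exact one.

\begin{thm}\label{CONVERSE}
Let $M$ be a smooth complete variety with an algebraic action of $T^\CO$. For a chamber $C$ and an integer $k\ge0$, the following are equivalent.
\begin{enumerate}
\item[(a)] $C$ is filterable in codimension $k+1$.
\item[(b)] For all $l\ge0$, every vector bundle on $M\times\PP^l$ satisfies the strong inequalities in degrees at most $k$.
\item[(c)] For all $l\ge0$, every vector bundle on $M\times\PP^l$ satisfies the weak inequality in degree $k$.
\end{enumerate}
If $k=1$, the equivalence remains true when {\rm(b)} and {\rm(c)} are required only for $l=0$.
\end{thm}

\begin{cor}\label{FOUR}
Suppose in addition that $n\le4$. The following are equivalent: the strong inequalities for $C$ hold in all degrees for all vector bundles on $M$; the weak inequalities for $C$ do; both $C$ and $-C$ are filterable in codimension $2$.
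\end{cor}

The next result, proved in Section 5, shows that the condition of Corollary~\ref{FOUR} is neither automatic nor equivalent to filterability.

\begin{thm}\label{EXAMPLES}
{\rm1.} There is a smooth complete fourfold with an algebraic $\CO^*$-action, which is not filterable, such that $Q^C(t)\ge0$ for both chambers and every vector bundle.\\
{\rm2.} There are a smooth complete toric threefold, a chamber $C$ of its torus, and a line bundle $E$, such that the weight $0$ occurs in $h_2(E)$ and does not occur in $\mu_2^C(E)$.
\end{thm}

\begin{rmk}
The fourfold is not filterable in codimension $3$. So the factor $\PP^l$ cannot be dropped from Theorem~\ref{CONVERSE} for $k=2$. We do not obtain an exact criterion for the strong inequalities of degree $2\le k\le n-3$ on $M$ alone; such degrees exist when $n\ge5$. We also prove necessity only for algebraic actions.
\end{rmk}

\subsection{Reduction by Serre duality}

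Let $\omega_M$ be the canonical bundle and $E'=E^*\otimes\omega_M$. Taking duals weight by weight, we have
\[
(K^C(N_r)\otimes E|_{F_r})^*\otimes\omega_{F_r}\cong K^{-C}(N_r)\otimes E'|_{F_r}.
\]
The ranks of $N_r^{C}$ and $N_r^{-C}$ add up to $n-\dim F_r$. Let a bar denote the substitution $\xi\mapsto-\xi$ in a formal character. Serre duality on $M$ and on the $F_r$, together with $q_n^C(E)=0$, gives
\begin{equation}\label{serre}
h_k(E)=\overline{h_{n-k}(E')},\qquad
\mu_k^C(E)=\overline{\mu^{-C}_{n-k}(E')},\qquad
q_k^C(E)=\overline{q^{-C}_{n-1-k}(E')}.
\end{equation}
Thus part 2 of Theorem~\ref{MAIN} follows from part 1.

\begin{proof}[Reduction of Corollary~\ref{FOUR} to Theorems~\ref{MAIN} and \ref{CONVERSE}]
The strong inequalities imply the weak ones. If the weak inequalities hold for $C$ and all vector bundles, they hold for $-C$ by (\ref{serre}). The case $k=1$ of Theorem~\ref{CONVERSE} then shows that $C$ and $-C$ are filterable in codimension $2$. This in turn gives the strong inequalities by Theorem~\ref{MAIN}, because $2+2\ge n$.
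\end{proof}

\section{The case of compact complex manifolds}

This section proves part 1 of Theorem~\ref{MAIN}. In subsection 3.1 we describe the local cohomology along a cell. In subsection 3.2 we extract a single weight from it. In subsection 3.3 we remove $B$ and add up the contributions of the cells.

We use Scheja's theorem \cite{Sch} in the following form. If $Z$ is a closed analytic subset of codimension greater than $c$ in a complex manifold and $E$ is locally free, then the local cohomology sheaves $\HH^j_Z(E)$ vanish for $j\le c$. Consequently, removing $Z$ does not change $H^j(\,\cdot\,,E)$ for $j<c$.

\subsection{Local cohomology along a cell}

Fix $r$ and omit it from the notation. The following local model is standard (cf.\ \cite[Section 2]{Wu}). By linearization of the compact group $T$, each $p\in F$ has an invariant neighborhood $V\times\Delta^d\times\Delta^\nu$, where $V$ is a polydisc in $F$ and $\Delta$ is a disc. On it $T$ acts diagonally in coordinates $(z,x,y)$, the $x$- and $y$-directions are $N^C$ and $N^{-C}$, and $E$ is equivariantly isomorphic to the trivial bundle with fiber $E_p$. As functions, the $x_i$ have negative $v$-weights and the $y_j$ have positive $v$-weights.

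Every linear $\CO^*$-orbit meets the polydisc in a connected set. So the chart extends to a $\CO^*$-equivariant local biholomorphism $\psi\colon W\to M$, where
\[
W=\CO^*\cdot(V\times\Delta^d\times\Delta^\nu)\subset V\times\CO^d\times\CO^\nu.
\]
The trivialization extends to $\psi^*E$ in the same way. Let $\pi\colon S\to F$ be the limit map. Then $\psi$ maps $V\times\CO^d\times\{0\}$ bijectively onto $\pi^{-1}(V)$. These charts make $S$ an immersed complex manifold and $\pi$ a holomorphic map.

A small open subset of the manifold $S$ is a submanifold of codimension $\nu$ of an open subset of $M$. The local cohomology sheaves of $E$ along it vanish except in degree $\nu$. Those of degree $\nu$ patch to a sheaf $\HH$ on $S$. By excision,
\[
H^i(\pi^{-1}(V),\HH)=H^{i+\nu}_{V\times\CO^d\times\{0\}}(V\times\CO^d\times\CO^\nu,\OO)\otimes E_p .
\]
We compute the right side with the Stein cover $\{y_j\ne0\}$ of the complement of $\{y=0\}$. It vanishes for $i\ne0$. For $i=0$ it is the space of series
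\begin{equation}\label{series}
\sum_{\alpha\ge0,\ \beta\ge0}f_{\alpha\beta}(z)\,x^\alpha\,y_1^{-\beta_1-1}\cdots y_\nu^{-\beta_\nu-1},
\qquad f_{\alpha\beta}\in\OO(V)\otimes E_p,
\end{equation}
that converge normally on $V\times\CO^d\times(\CO^*)^\nu$. Hence $R^i\pi_*\HH=0$ for $i>0$. With $\cA=\pi_*\HH$ we obtain
\begin{equation}\label{leray}
H^i(S,\HH)=H^i(F,\cA).
\end{equation}

\subsection{Separation of a weight}

The cohomology groups of the open sets $U_r$ may be infinite dimensional and non-Hausdorff, so we extract weights by an algebraic device. Fix $\xi\in\lat^*$. Let $g\in T^\CO$ be the product of $2\in\CO^*$, acting through $v$, with an element generating a dense subgroup of $T$. The values $g^\eta$, $\eta\in\lat^*$, are pairwise distinct, and $|g^\eta|=2^{\langle\eta,v\rangle}$. Put $\varphi=g-g^\xi$.

For a vector space $A$ on which $\varphi$ acts, let $A_0=\bigcup_i\ker\varphi^i$. We call $A$ {\em admissible} if $\dim A_0<\infty$ and $A=A_0\oplus A'$, where $\varphi$ maps $A'$ bijectively to itself. A $\varphi$-linear map of admissible spaces preserves both summands. So its kernel and cokernel are admissible, and $A\mapsto A_0$ is exact on admissible spaces. On arbitrary spaces it is left exact. An extension of admissible spaces is admissible: the kernels and cokernels of the powers of $\varphi$ have bounded dimension, so Fitting's lemma applies. For a graded space we write $\chi_k(A)=\sum_{j\le k}(-1)^{k-j}\dim A^j$.

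\begin{lemma}\label{EXACT}
Let
\[
0\to L^0\to A^0\to D^0\to L^1\to\cdots\to L^k\to A^k\to D^k
\]
be an exact sequence of $\varphi$-linear maps. Suppose that $L^j$ is admissible for $j\le k$, that $D^j$ is admissible for $j<k$, and that $\dim D_0^k<\infty$. Then $A^j$ is admissible for $j<k$, $\dim A^k_0<\infty$, and
\[
\chi_k(A_0)\le\chi_k(L_0)+\chi_k(D_0).
\]
\end{lemma}

\begin{proof}
For $j<k$, the space $A^j$ is an extension of the kernel of $D^j\to L^{j+1}$ by the cokernel of $D^{j-1}\to L^j$, and is therefore admissible. The kernel of $A^k\to D^k$ is the cokernel of $D^{k-1}\to L^k$, which is also admissible. So the sequence stays exact on passing to the subspaces $(\,\cdot\,)_0$. The difference between the two sides of the inequality is the dimension of the cokernel of $A_0^k\to D_0^k$.
\end{proof}

\begin{prop}\label{LOCAL}
The spaces $H^i(S,\HH)$ are admissible, and for every $i$,
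\[
\chi_i\big(H^*(S,\HH)_0\big)\le\chi_i\big(H^*(F,(K\otimes E|_F)_\xi)\big),
\]
where the subscript $\xi$ denotes the sub-bundle of weight $\xi$.
\end{prop}

\begin{proof}
Expand the coefficients in (\ref{series}) in a weight basis of $E_p$. Then $\varphi$ multiplies a term of weight $\eta$ by $g^\eta-g^\xi$. The $v$-weights tend to $-\infty$ with $|\alpha|+|\beta|$. So only finitely many terms have weight $\xi$, and on the others the numbers $(g^\eta-g^\xi)^{-1}$ are bounded. Bounded multipliers preserve normal convergence. Hence the sheaf $\cA$ is the direct sum of $\cA_\xi=\ker\varphi$ and $\mathrm{im}\,\varphi$, and $\varphi$ is an automorphism of the second summand.

Filter $\cA_\xi$ by the order of the pole along $S$. The condition $|\beta|\le b$ is intrinsic, since it says that a section is annihilated by the $(b+1)$-st power of the local ideal of $S$. The corresponding graded piece of $\HH$ is the vector bundle $S^b(N_S)\otimes\det N_S\otimes E$ on $S$, where $N_S$ is the normal bundle of the immersion. Filter further by the order $a=|\alpha|$ of vanishing along $F$. We get a finite filtration of $\cA_\xi$ whose graded pieces are the parts of weight $\xi$ in
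\[
S^a((N^C)^*)\otimes S^b(N^{-C})\otimes\det N^{-C}\otimes E|_F .
\]
Their direct sum is $(K\otimes E|_F)_\xi$. Since $F$ is compact, $H^i(F,\cA_\xi)$ is finite dimensional. By (\ref{leray}), $H^i(S,\HH)$ is admissible and $H^i(S,\HH)_0=H^i(F,\cA_\xi)$. The inequality follows by applying Lemma~\ref{EXACT} to each step of the filtration.
\end{proof}

\subsection{Proof of Theorem~\ref{MAIN}}

Let $B$ and $U_r$ be as in Definition~\ref{FILT}, put $U_0=\emptyset$, and let $k<c$. Write $\HH_r$ for the sheaf $\HH$ on $S_r$. Since $S_r\setminus B$ is a closed submanifold of $U_r$, with complement $U_{r-1}$, there is a $g$-equivariant exact sequence
\begin{equation}\label{les}
\cdots\to H^{j-\nu_r}(S_r\setminus B,\HH_r)\to H^j(U_r,E)\to H^j(U_{r-1},E)\to\cdots.
\end{equation}
Locally on $S_r$, the set $B\cap S_r$ is analytic of codimension greater than $c$ in $M$. Therefore
\[
\HH^{j-\nu_r}_{B\cap S_r}(\HH_r)=\HH^j_{B\cap S_r}(E)=0\qquad(j\le c)
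\]
by Scheja's theorem. It follows that for $j\le k$,
\[
H^{j-\nu_r}(S_r\setminus B,\HH_r)=H^{j-\nu_r}(S_r,\HH_r),\qquad H^j(U_m,E)=H^j(M,E).
\]
We now apply Lemma~\ref{EXACT} to (\ref{les}) for $r=1,\dots,m$ in turn, and use Proposition~\ref{LOCAL}. The result is
\[
\chi_k\big(H^*(M,E)_0\big)\le\sum_{r=1}^m\chi_{k-\nu_r}\big(H^*(F_r,(K_r\otimes E|_{F_r})_\xi)\big).
\]
The space $H^j(M,E)$ is a finite dimensional representation of $T^\CO$, so $H^j(M,E)_0$ is its weight space of weight $\xi$. Thus the coefficient of $e^\xi$ in $q_k^C(E)$ is non-negative. As $\xi$ was arbitrary, the theorem is proved.\hfill$\Box$

\section{The case of algebraic actions}

This section proves Theorem~\ref{CONVERSE}. In subsection 4.1 we express the failure of filterability by a cycle of cells. In subsection 4.2 we pass from complexes on $M$ to vector bundles on $M\times\PP^l$. In subsection 4.3 we attach to a cycle a complex that violates the inequalities. Subsection 4.4 treats degree one on $M$ itself.

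Throughout, $M$ is a smooth complete variety with an algebraic $T^\CO$-action. We use the following results.
\begin{enumerate}
\item[(i)] The cells are smooth, irreducible and locally closed, and they cover $M$ \cite{BB1}. In particular exactly one of them is open. If $M$ is projective, the decomposition is filterable \cite{BB2}.
\item[(ii)] $M$ is covered by invariant affine open sets. Every complete $T^\CO$-variety is the image of a smooth projective one under an equivariant birational morphism. (See \cite{Su}, combined with equivariant resolution of singularities.)
\item[(iii)] Every equivariant coherent sheaf on $M$ is a quotient of an equivariant vector bundle \cite{Th}.
\item[(iv)] If $Y$ is smooth and projective and $f\colon Y\to M$ is a morphism, then $R^jf_*\omega_Y=0$ for $j>\dim Y-\dim f(Y)$ \cite[Theorem 2.1]{Ko}. (The theorem is stated there for a projective image. The assertion is local on the image, and reduces to that case by compactifying over an affine open set.)
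\end{enumerate}

\subsection{Cycles of cells}

For $r\ne s$, write $r\to_c s$ if $\overline{S_r}\cap S_s$ is non-empty and has codimension at most $c$ in $M$. In this case $\nu_r<c$, because $\overline{S_r}\cap S_s$ lies in the boundary of $S_r$. Moreover $\overline{S_r}$ meets $F_s$, being closed and invariant. A {\em $c$-cycle} is a sequence $r_1\to_c\cdots\to_c r_e\to_c r_1$ of $e\ge2$ distinct indices. Its subscripts are read modulo $e$.

\begin{lemma}\label{CYCLE}
$C$ is filterable in codimension $c$ if and only if there is no $c$-cycle.
\end{lemma}

\begin{proof}
Let $B$ and $U_r$ be as in Definition~\ref{FILT}. If $r\to_cs$, there is a point of $\overline{S_r}\cap S_s$ outside $B$. It lies in the open set $U_s$, which therefore meets $S_r$. So $r<s$, and there is no $c$-cycle.

Conversely, if there is no $c$-cycle, number the components so that $r\to_cs$ implies $r<s$. Let $B$ be the union of the closures of those sets $\overline{S_r}\cap S_s$, $r\ne s$, whose codimension exceeds $c$. Then $\overline{S_r}\setminus B\subset\bigcup_{s\ge r}S_s$. Hence each $U_r$ is open, and $S_r\setminus B=\overline{S_r}\cap U_r$ is a closed submanifold of it.
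\end{proof}

\subsection{Complexes and vector bundles}

We work in the bounded derived category of equivariant coherent sheaves. By (iii) and smoothness, each object is represented by a bounded complex of vector bundles. Let $i_r\colon F_r\to M$ be the inclusion. For an object $G$ put
\[
\Lambda_r(G)=R\Gamma(F_r,K_r\otimes Li_r^*G)^T[-\nu_r].
\]
Only finitely many weights of $K_r$ contribute, and $\Lambda_r$ preserves exact triangles. For a vector bundle $E$, the multiplicity of the weight $0$ in $\mu_j^C(E)$ is $\sum_r\dim H^j\Lambda_r(E)$.

The following construction uses the Koszul complex in the manner of Beilinson \cite{Be}.

\begin{lemma}\label{KOSZUL}
Let $P=(P^0\to\cdots\to P^l)$ be a complex of vector bundles on $M$. There is a vector bundle $E$ on $M\times\PP^l$ such that, equivariantly and for all $j$ and $r$,
\begin{align*}
H^j(M\times\PP^l,E)&\cong H^j(M,P),\\
H^j(F_r\times\PP^l,K_r\otimes E)&\cong H^j(F_r,K_r\otimes P|_{F_r}).
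\end{align*}
\end{lemma}

\begin{proof}
Let $A$ be the exact Koszul complex on $\PP^l$, whose term in degree $-j$ is $\wedge^j\CO^{l+1}\otimes\OO(-j)$. Then $D=P\boxtimes A$ is a bounded exact complex of vector bundles. So $E=\ker(D^0\to D^1)$ is a vector bundle, and the complex $D^{\ge0}$ is a resolution of it. This resolution remains exact on $F_r\times\PP^l$.

Now $D^{\ge0}$ contains $P\boxtimes\OO$ as a subcomplex. The terms of the quotient are sums of bundles $P^i\boxtimes\OO(-j)$ with $1\le j\le l$, and these $\OO(-j)$ have no cohomology on $\PP^l$. Both isomorphisms follow.
\end{proof}

The fixed components of $M\times\PP^l$ are the $F_r\times\PP^l$, with the pulled-back normal bundles. So Lemma~\ref{KOSZUL}, Theorem~\ref{MAIN} and (i) show that on a smooth {\em projective} variety every bounded complex $G$ satisfies
\begin{equation}\label{weakcx}
\dim H^j(M,G)^T\le\sum_r\dim H^j\Lambda_r(G).
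\end{equation}
The next lemma is a weight estimate of the kind used in \cite{Te}.

\begin{lemma}\label{PUSH}
Let $f\colon Y\to M$ be an equivariant morphism from a smooth projective variety. Then $H^j\Lambda_r(Rf_*\OO_Y)=0$ for $j<0$. This also holds for $j=0$, unless $f$ maps the general point of $Y$ into $S_r$.
\end{lemma}

\begin{proof}
Let $K'\subset K_r$ be the part of $v$-weight at least $-a$, for a large integer $a$. Put $\cK=i_{r*}K'[-\nu_r]$. By the projection formula, $\Lambda_r(Rf_*\OO_Y)$ is a direct summand of the part of $v$-weight zero in $R\Gamma(Y,Lf^*\cK)$. We bound the latter by (\ref{weakcx}), applied on $Y$ to the circle generated by $v$.

The complex $Li_r^*\cK$ has the cohomology sheaves $\wedge^iN_r^*\otimes K'$ in degrees $\nu_r-i$. The highest $v$-weight in $\wedge^*N_r^*$ occurs only in $\det(N_r^{-C})^*$, and the highest one in $K'$ only in $\det N_r^{-C}$. Hence all $v$-weights of $Li_r^*\cK$ are non-positive, and its part of $v$-weight zero is $\OO_{F_r}$ in degree $0$.

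Let $F'$ be a fixed component of the circle in $Y$. It maps into some $F_s$, and the restriction of $Lf^*\cK$ to $F'$ vanishes if $s\ne r$. The $v$-weights of the bundle $K$ attached to $F'$ are non-positive. The weight zero occurs in it only if the cell of $F'$ is open, and then its weight-zero part is $\OO_{F'}$. So the right side of (\ref{weakcx}) is $\dim H^j(F',\OO)$ if the component $F'$ with open cell maps into $F_r$, and is zero otherwise. This proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{CONVERSE}}

If (a) holds on $M$ with the subset $B$, it holds on $M\times\PP^l$ with $B\times\PP^l$. So (a) implies (b) by Theorem~\ref{MAIN}, and (b) implies (c). That (c) implies (a) follows from Lemmas~\ref{CYCLE} and \ref{KOSZUL} and the next proposition, applied with $P=G[-k]$.

\begin{prop}\label{GLUE}
Suppose there is a $(k+1)$-cycle $r_1,\dots,r_e$. Then there is a bounded complex $G$ of vector bundles on $M$, with terms in degrees at least $-k$, such that $H^0(M,G)^T=\CO$ and $H^j\Lambda_r(G)=0$ for all $r$ and all $j\le0$.
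\end{prop}

\begin{proof}
The variety $X_i=\overline{S_{r_i}}$ has codimension at most $k$. Choose an irreducible component $Z_i$ of $X_i\cap S_{r_{i+1}}$ of codimension at most $k+1$. It is invariant, since $T^\CO$ is connected. By (ii) there is an equivariant birational morphism $f_i\colon Y_i\to X_i$ with $Y_i$ smooth and projective.

The closure $\overline{Z_i}$ lies in both $X_i$ and $X_{i+1}$. In the part of $Y_i\times_MY_{i+1}$ over $\overline{Z_i}$, choose an irreducible component that maps onto $\overline{Z_i}$, and apply (ii) to it. We get a smooth projective variety $W_i$ with equivariant morphisms $a_i\colon W_i\to Y_i$ and $b_i\colon W_i\to Y_{i+1}$, such that $g_i=f_ia_i=f_{i+1}b_i$ has image $\overline{Z_i}$. Define $G$ by the exact triangle
\begin{equation}\label{triangle}
G\longrightarrow\bigoplus_iRf_{i*}\OO_{Y_i}\stackrel{\delta}{\longrightarrow}\bigoplus_iRg_{i*}\OO_{W_i}\longrightarrow G[1],
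\end{equation}
where $\delta((s_i))=(a_i^*s_i-b_i^*s_{i+1})$.

{\em Global sections.} On $H^0(M,\,\cdot\,)$, the map $\delta$ is the endomorphism $(s_i)\mapsto(s_i-s_{i+1})$ of the trivial representation $\CO^e$. Its kernel is $H^0(M,G)$, so $H^0(M,G)^T=\CO$.

{\em Degrees.} For $f\colon Y\to M$ as in (iv), Grothendieck duality gives
\[
(Rf_*\OO_Y)^\vee=Rf_*\omega_Y\otimes\omega_M^{-1}[\dim Y-n].
\]
By (iv), the cohomology sheaves of this complex lie in degrees at most the codimension of $f(Y)$. This bound is at most $k$ for the $Y_i$ and at most $k+1$ for the $W_i$. Dualizing (\ref{triangle}), we see that $G^\vee$ has no cohomology in degrees above $k$. By (iii) it is represented by a bounded complex of vector bundles in degrees at most $k$. The dual complex represents $G$ and lies in degrees at least $-k$.

{\em Fixed-point terms.} By Lemma~\ref{PUSH}, $H^j\Lambda_r(G)=0$ for $j<0$, and $H^0\Lambda_r(G)$ is the kernel of $H^0\Lambda_r(\delta)$. By the same lemma, the domain of this map vanishes unless $r=r_{i+1}$ for some $i$. In that case the domain is $H^0\Lambda_r(Rf_{i+1*}\OO_{Y_{i+1}})$. It suffices to show that $b_i^*$ is injective on it.

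The set $g_i^{-1}(F_r)$ is non-empty, complete and invariant, so it contains a fixed point $w$. Put $p=g_i(w)$. Near $F_r$ the variety $X_{i+1}$ coincides with the smooth variety $S_r$. Hence $Rf_{i+1*}\OO_{Y_{i+1}}=\OO_{S_r}$ there, and $b_i^*$ followed by evaluation at $w$ is the restriction map $\OO_{S_r}\to\OO_p$.

The cohomology sheaves of $Li_r^*\OO_{S_r}$ are the $\wedge^j(N_r^{-C})^*$, those of $Li_r^*\OO_p$ are the $\wedge^jN_r^*|_p$, and the induced maps are the natural ones. After tensoring with $K_r$, only $\det(N_r^{-C})^*\otimes\det N_r^{-C}$ is invariant, as in the proof of Lemma~\ref{PUSH}. Therefore $H^0\Lambda_r(\OO_{S_r})\to H^0\Lambda_r(\OO_p)$ is the evaluation map $H^0(F_r,\OO)\to\CO$. It is injective, and so is $b_i^*$.
\end{proof}

\subsection{The inequality in degree one}

The last assertion of Theorem~\ref{CONVERSE} is a consequence of the following.

\begin{prop}\label{ONE}
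If there is a $2$-cycle $r_1,\dots,r_e$, then there is a vector bundle $E$ on $M$ such that $H^1(M,E)^T\ne0$, while the weight $0$ occurs in neither $\mu_0^C(E)$ nor $\mu_1^C(E)$.
\end{prop}

\begin{proof}
We begin with an observation on weights. Let $H$ be an invariant effective divisor that does not contain $S_s$. A homogeneous local equation of $H$ at a point of $F_s$ restricts to a non-zero power series in the coordinates $(z,x)$ of subsection 3.1. Hence
\begin{equation}\label{sign}
\text{$\OO(-H)|_{F_s}$ has $v$-weight $\le0$, with equality only if $F_s\not\subset H$.}
\end{equation}

Denote the open cell by $S_0$ and its fixed component by $F_0$. It meets the closure of no other cell, so it does not belong to the cycle. Thus the $D_i=\overline{S_{r_i}}$ are prime divisors, and $D_{i-1}$ meets $F_{r_i}$. The divisor $D=\sum_iD_i$ is disjoint from $S_0$.

Let $p\in D$ be a fixed point. It has an invariant affine neighborhood by (ii). Invariant functions separate disjoint closed invariant subsets of an affine variety, so we may shrink this neighborhood to an invariant affine one that is disjoint from $F_0$. Its complement has pure codimension one. Let $H_p$ be the sum of those components of the complement that meet $S_0$. Then $H_p$ contains $F_0$, does not contain $p$, and contains no cell of codimension one.

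The intersection of $D$ with all the $H_p$ is complete and invariant and has no fixed point, so it is empty. Finitely many of these divisors, say $H_1,\dots,H_b$, already have no common point on $D$. Hence the natural map from $P=\bigoplus_j\OO(-H_j)$ to $\OO_D$ is surjective. Its kernel $E$ is a vector bundle, since $\OO_D$ has projective dimension one. As $H^0(M,P)=0$, the constants in $H^0(D,\OO_D)$ inject into $H^1(M,E)^T$.

Only the components with $\nu_s\le1$ contribute to $\mu^C_0$ and $\mu^C_1$. Near $F_0$ we have $E=P$, whose $v$-weights on $F_0$ are negative by (\ref{sign}). So $\Lambda_0(E)=0$.

Now let $\nu_s=1$. All $v$-weights of $K_s$ are negative, the highest being that of the line bundle $N_s^{-C}$. By (\ref{sign}), $\Lambda_s(P)=\Lambda_s(\OO_M)=0$. Therefore
\[
\Lambda_s(E)\cong\Lambda_s(\OO_D)[-1]\cong\Lambda_s(\OO(-D)),
\]
and it remains to prove that $H^0(F_s,K_s\otimes\OO(-D))^T=0$. If $s$ is not in the cycle, this follows from (\ref{sign}). If $s=r_i$, put $D'=D-D_i$. Since $\OO(-D_i)|_{F_s}=(N_s^{-C})^*$, the part of $v$-weight zero in $K_s\otimes\OO(-D)$ vanishes unless $F_s\not\subset D'$. In that case it is $\OO_{F_s}(-D'|_{F_s})$. The effective divisor $D'|_{F_s}$ is non-zero because $D_{i-1}$ meets $F_s$. So this line bundle has no non-zero section.
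\end{proof}

\section{Examples}

We now prove Theorem~\ref{EXAMPLES}. Subsection 5.1 constructs the fourfold, and subsection 5.2 the toric threefold. We use the standard notation of toric geometry \cite{CLS}. In particular $V(\tau)$ is the orbit closure of a cone $\tau$.

On the chart of a unimodular maximal cone, write $v=\sum_\rho c_\rho\rho$ in terms of its generators. Then $u\in\CO^*$ multiplies the coordinate $z_\rho$ of a point by $u^{c_\rho}$. The fixed set in the chart is given by $z_\rho=0$ for $c_\rho\ne0$, and its cell by $z_\rho=0$ for $c_\rho<0$.

\subsection{A non-filterable fourfold that satisfies the inequalities}

The construction combines Hironaka's idea of performing two operations in different orders at two points \cite[Appendix B]{Ha} with the birational cobordisms of \cite{Wl}.

Let $\Gamma_1$ be a line and $\Gamma_2$ a smooth conic in a plane of $\PP^3$, meeting at two distinct points $p$ and $q$. Let $\CO^*$ act on $\PP^3\times\PP^1$ by the standard action on the second factor. Let $M'$ be the blow-up along the disjoint curves $\Gamma_1\times\{0\}$ and $\Gamma_2\times\{\infty\}$. Its fixed components are the strict transforms $F_0$ and $F_5$ of $\PP^3\times\{0\}$ and $\PP^3\times\{\infty\}$, and two curves $F_1$, $F_2$ lying over $\Gamma_1$, $\Gamma_2$. The strict transforms of $\{p\}\times\PP^1$ and $\{q\}\times\PP^1$ are orbit closures running from $F_1$ to $F_2$. We shall reverse the direction over $q$.

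Choose a Zariski neighborhood $U$ of $q$ and an \'etale map $(t_1,t_2,t_3)\colon U\to\CO^3$ vanishing only at $q$, such that $\Gamma_1=\{t_2=t_3=0\}$ and $\Gamma_2=\{t_1=t_3=0\}$ in $U$. Let $e_1,e_2,e_3,v$ be the standard basis of $\ZZ^4$, and put
\[
a_1=e_2+e_3+v,\qquad a_2=e_1+e_3-v,\qquad a_3=e_1+e_2+e_3.
\]
Over $U$, the variety $M'$ is pulled back from the toric variety over $\CO^3$ with maximal cones
\begin{gather*}
\cone{e_1,e_2,a_1,v},\quad\cone{e_1,e_3,a_1,v},\quad\cone{e_1,e_2,a_2,-v},\quad\cone{e_2,e_3,a_2,-v},\\
\cone{e_1,e_2,e_3,a_1},\quad\cone{e_1,e_2,e_3,a_2}.
\end{gather*}
In view of the relation $a_1+a_2=e_1+e_2+2e_3$, the union of the last two cones is also triangulated by the three cones $\cone{e_i,e_j,a_1,a_2}$. Subdivide one of these, $\cone{e_1,e_2,a_1,a_2}$, at $a_3=\frac12(e_1+e_2+a_1+a_2)$. In this way the last two cones are replaced by six unimodular ones. They are listed here with the expansion of $v$ and the fixed component in each chart.
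\[
\begin{array}{lll}
\cone{e_2,e_3,a_1,a_2} & v=a_1-e_2-e_3 & F_1\\
\cone{e_1,e_3,a_1,a_2} & v=e_1+e_3-a_2 & F_2\\
\cone{e_1,e_2,a_1,a_3},\ \cone{e_1,a_1,a_2,a_3}\quad & v=e_1+a_1-a_3\quad & F_3=V(e_1,a_1,a_3)\\
\cone{e_1,e_2,a_2,a_3},\ \cone{e_2,a_1,a_2,a_3} & v=a_3-e_2-a_2 & F_4=V(e_2,a_2,a_3)
\end{array}
\]
The support of the fan is unchanged, and so are the cones lying over the boundary of the octant $\cone{e_1,e_2,e_3}$. Hence the new toric variety is proper over $\CO^3$ and agrees with the old one over $\CO^3\setminus\{0\}$. We pull it back to $U$ and glue it to the part of $M'$ over $\PP^3\setminus\{q\}$. The result is a smooth fourfold $M$, proper over $\PP^3$, with a $\CO^*$-action whose fixed components are $F_0,\dots,F_5$.

Over $p$ there is still an orbit running from $F_1$ to $F_2$. Over $q$ consider the curve $V(e_3,a_1,a_2)$. In the chart of $F_2$ its coordinate is $z_{e_1}$, with $c_{e_1}=1$. In the chart of $F_1$ its coordinate is $z_{e_2}$, with $c_{e_2}=-1$. So it runs from $F_2$ to $F_1$. Thus $M$ is not filterable for either chamber. More precisely, for the positive chamber, $\overline{S_1}\cap S_2$ contains an open part of the curve $V(e_2,e_3,a_2)$ of the original toric model over $p$. Likewise $\overline{S_2}\cap S_1$ contains an open part of the curve $V(e_2,e_3,a_2)$ over $q$. So there is a $3$-cycle.

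On the other hand, a $2$-cycle consists of at least two cells of codimension one, the closure of each meeting the next fixed component. For the positive chamber, the cells of codimension one are those of $F_2$, $F_3$ and $F_5$. We have $\overline{S_5}=F_5$, and $\overline{S_3}=V(a_3)$ meets no fixed component other than $F_3$ and $F_4$. So there is no $2$-cycle. For the negative chamber, the cells of codimension one are those of $F_0$, $F_1$ and $F_4$. The closures of the first and the last are $F_0$ and $V(a_3)$, and again there is no $2$-cycle.

By Lemma~\ref{CYCLE}, both chambers are filterable in codimension $2$. Theorem~\ref{MAIN} now gives part 1 of Theorem~\ref{EXAMPLES}.\hfill$\Box$

\subsection{Failure of the weak inequalities}

We use a twisted fan of the kind introduced in \cite{J}. Let $e_1,e_2,e_3$ be the standard basis of $\ZZ^3$, and put $d_i=-2e_{i+1}-e_{i+2}$, with indices modulo $3$. Consider the eight cones
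\[
\cone{e_1,e_2,e_3},\qquad\cone{e_i,e_{i+1},d_i},\qquad\cone{e_{i+1},d_i,d_{i+1}},\qquad\cone{d_1,d_2,d_3}.
\]
They arise from the first one by replacing some of the $e_{i+2}$ by $d_i$. After $0$, $1$, $2$, $3$ replacements the determinant is $1$, $-1$, $1$, $-9$. So adjacent cones lie on opposite sides of their common wall. The vector $v_0=(1,1,1)$ satisfies
\begin{equation}\label{expand}
v_0=e_i-e_{i+1}-d_i=3e_{i+1}+d_i-d_{i+1}=-\tfrac13(d_1+d_2+d_3),
\end{equation}
so it lies in the first cone only. Hence the eight cones form a complete fan. Only $\cone{d_1,d_2,d_3}$ is singular. Refine the fan to a smooth one without subdividing any smooth cone \cite[Theorem 11.1.9]{CLS}, and let $M$ be the resulting toric threefold. Choose $v$ in a chamber $C$, with direction so close to that of $v_0$ that the signs in (\ref{expand}) persist.

Let $D=V(d_1)+V(d_2)+V(d_3)$ and $E=\OO(-D)$. The three toric surfaces $V(d_i)$ meet pairwise along projective lines and have no common point. Therefore
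\[
H^2(M,E)\cong H^1(D,\OO_D)\cong\CO,
\]
with trivial action of $T$.

At the fixed point of a maximal cone $\sigma$, the space $K$ is spanned by the Laurent monomials whose exponent of $z_\rho$ is non-negative if $c_\rho>0$ and negative if $c_\rho<0$. The fiber of $E$ is generated by the product of the $z_{d_i}$ with $d_i\in\sigma$. So the weight $0$ occurs in $K\otimes E$ exactly when the generators with $c_\rho<0$ are precisely the $d_i$ belonging to $\sigma$.

For a contribution in degree $2$, the cone $\sigma$ would have to contain some $d_i$ and $d_{i+1}$, both with negative coefficient, and a third generator with positive coefficient. Two maximal cones contain $d_i$ and $d_{i+1}$. In $\cone{e_{i+1},d_i,d_{i+1}}$ the coefficient of $d_i$ is positive by (\ref{expand}). The other cone is $\cone{\rho,d_i,d_{i+1}}$, with $\rho$ in the interior of $\cone{d_1,d_2,d_3}$. As $-v$ lies in this interior as well, the coefficient of $\rho$ is negative. Hence the weight $0$ does not occur in $\mu_2^C(E)$. This proves part 2 of Theorem~\ref{EXAMPLES}.\hfill$\Box$

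{\small
\begin{thebibliography}{99}

\bibitem{AS} M. F. Atiyah and G. B. Segal, The index of elliptic operators II, {\it Ann. Math.} 87 (1968) 531--545; M. F. Atiyah and I. M. Singer, The index of elliptic operators III, {\it ibid.} 546--604.

\bibitem{Be} A. A. Beilinson, Coherent sheaves on $\PP^n$ and problems of linear algebra, {\it Funct. Anal. Appl.} 12 (1978) 214--216.

\bibitem{BB1} A. Bia\l ynicki-Birula, Some theorems on actions of algebraic groups, {\it Ann. Math.} 98 (1973) 480--497.

\bibitem{BB2} A. Bia\l ynicki-Birula, Some properties of the decompositions of algebraic varieties determined by actions of a torus, {\it Bull. Acad. Polon. Sci.} 24 (1976) 667--674.

\bibitem{Br} M. Braverman, Holomorphic Morse inequalities and symplectic reduction, {\tt dg-ga/9705002}.

\bibitem{CS} J. B. Carrell and A. J. Sommese, Filtrations of meromorphic $\CO^*$ actions on complex manifolds, {\it Math. Scand.} 53 (1983) 25--31.

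\bibitem{CLS} D. Cox, J. Little and H. Schenck, {\it Toric varieties}, Amer. Math. Soc., 2011.

\bibitem{GL} T. Gonzales and C. Lowen, Structural properties of Bia\l ynicki-Birula decompositions, {\tt arXiv:2604.27634}.

\bibitem{Ha} R. Hartshorne, {\it Algebraic geometry}, Springer, 1977.

\bibitem{Ja} G. Jayasinghe, Holomorphic Witten instanton complexes on stratified pseudomanifolds with K\"ahler wedge metrics, {\tt arXiv:2404.13481}.

\bibitem{J} J. Jurkiewicz, An example of algebraic torus action which determines the nonfiltrable decomposition, {\it Bull. Acad. Polon. Sci.} 25 (1977) 1089--1092.

\bibitem{Ke} G. Kempf, The Grothendieck--Cousin complex of an induced representation, {\it Adv. Math.} 29 (1978) 310--396.

\bibitem{Ko} J. Koll\'ar, Higher direct images of dualizing sheaves I, {\it Ann. Math.} 123 (1986) 11--42.

\bibitem{MW} V. Mathai and S. Wu, Equivariant holomorphic Morse inequalities I: a heat kernel proof, {\tt dg-ga/9602007}.

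\bibitem{Sch} G. Scheja, Riemannsche Hebbarkeitss\"atze f\"ur Cohomologieklassen, {\it Math. Ann.} 144 (1961) 345--360.

\bibitem{Su} H. Sumihiro, Equivariant completion, {\it J. Math. Kyoto Univ.} 14 (1974) 1--28.

\bibitem{Te} C. Teleman, The quantization conjecture revisited, {\it Ann. Math.} 152 (2000) 1--43.

\bibitem{Th} R. W. Thomason, Equivariant resolution, linearization, and Hilbert's fourteenth problem over arbitrary base schemes, {\it Adv. Math.} 65 (1987) 16--34.

\bibitem{W} E. Witten, Holomorphic Morse inequalities, in {\it Algebraic and differential topology}, Teubner-Texte Math. 70, Teubner, Leipzig, 1984, pp. 318--333.

\bibitem{Wl} J. W\l odarczyk, Birational cobordisms and factorization of birational maps, {\it J. Algebraic Geom.} 9 (2000) 425--449.

\bibitem{Wu2} S. Wu, Equivariant holomorphic Morse inequalities II: torus and non-Abelian group actions, {\tt dg-ga/9602008}.

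\bibitem{Wu} S. Wu, On the instanton complex of holomorphic Morse theory, {\it Comm. Anal. Geom.} 11 (2003) 775--807, {\tt math/9806118}.

\bibitem{WZ} S. Wu and W. Zhang, Equivariant holomorphic Morse inequalities III: non-isolated fixed points, {\tt dg-ga/9701009}.

\end{thebibliography}}

\end{document}
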